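\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\pair}[1]{\langle #1 \rangle}
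\newcommand{\abs}[1]{\left| #1 \right|}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Vanishing multicurves and short geodesics in toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donaldson asked which simple closed curves can be collapsed in a degeneration of curves in a linear system. We study the question for systems of disjoint curves. Here the monodromy group sees no obstruction, but there is a strong one: the dual graph must be nearly planar. For plane curves this determines the trivalent minors that occur, up to logarithmic factors. The same method shows that every smooth ample curve of genus $g\ge2$ on a toric surface has $(1-\epsilon)(3g-3)$ disjoint closed geodesics of length bounded in terms of $\epsilon$ alone, and that its Laplace eigenvalues obey a four-dimensional Weyl bound.
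\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface and $\cL$ an ample line bundle whose smooth sections are curves of genus $g\ge2$. Write $\cM(\cL)\subset\abs{\cL}$ for the space of these curves, and fix $C_0\in\cM(\cL)$. Each $C\in\cM(\cL)$ has a hyperbolic metric, and a path from $C_0$ to $C$ carries isotopy classes of curves on $C_0$ to isotopy classes on $C$.

Donaldson \cite{donaldson} asked which simple closed curves on $C_0$ can be collapsed to a node. For toric $X$, Salter \cite{salter} found the answer, building on work of Cr\'etois--Lang \cite{CL}. Apart from hyperelliptic and low-genus cases, the only obstruction is a higher spin structure, and the monodromy group of $\cM(\cL)$ has finite index in the mapping class group. Calderon--Salter \cite{CS} completed the computation of this group, and Banerjee--Salter \cite{BS} treated sufficiently ample systems on all simply connected surfaces.

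According to these theorems, the monodromy of $\cM(\cL)$ is almost that of the moduli space of all curves. This paper asks whether the degenerations of $\cM(\cL)$, and its individual members, are equally general. A {\em multicurve} is a collection of disjoint, essential, pairwise non-isotopic simple closed curves. Say that a multicurve $\gamma\subset C_0$ {\em vanishes} if, for every $\epsilon>0$, some path in $\cM(\cL)$ leads to a curve on which each component of $\gamma$ has length less than $\epsilon$. The limit in $\abs{\cL}$ may have arbitrary singularities, and need not be reduced.

\begin{question}\label{question:multi}
Which multicurves vanish?
\end{question}

\begin{question}\label{question:short}
How many disjoint curves are already of bounded length on a given $C\in\cM(\cL)$?
\end{question}

A finite-index subgroup contains a power of every multitwist, so membership in the monodromy group gives no information about Question \ref{question:multi}. The relevant invariant turns out to be the {\em dual graph} $G(\gamma)$, which has a vertex for each component of $C_0\setminus\gamma$ and an edge for each component of $\gamma$. Call a finite simple graph $H$ {\em subcubic} if its vertices have valence at most $3$. Write $\abs H$ for its number of vertices, and $\cro(H)$ for the least number of crossings in a drawing of $H$ in the plane.

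\begin{convention}\label{convention:setting}
In Theorems \ref{theorem:graphs}, \ref{theorem:geodesics} and \ref{theorem:spectrum}, one of the following is assumed.
\begin{enumerate}
\item $X$ is toric and $\cL$ is any ample line bundle. Then $K$ is an absolute constant.
\item $X$ is arbitrary and $\cL=L^{d}$ with $L$ very ample. Then $K$ depends on $(X,L)$ but not on $d$.
\end{enumerate}
\end{convention}

\begin{maintheorem}\label{theorem:graphs}
Let $H$ be a subcubic graph.
\begin{itemize}
\item If $H$ is a minor of $G(\gamma)$ for a vanishing multicurve $\gamma$, then
\[
\abs H+\cro(H)\le K g\log^2 g.
\]
\item Conversely, if $X=\CP^2$ and
\[
\abs H+\cro(H)\le \frac{g}{K\log^2 g},
\]
then $H$ is a minor of $G(\gamma)$ for some vanishing multicurve $\gamma$.
\end{itemize}
\end{maintheorem}

A typical trivalent graph on $2g-2$ vertices is an expander, and has crossing number of order $g^2$. Thus only very special pants decompositions can vanish.

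Our second theorem addresses Question \ref{question:short}. It says that {\em every} member of $\cM(\cL)$ has nearly a full pants decomposition by curves of bounded length.

\begin{maintheorem}\label{theorem:geodesics}
Let $C\in\cM(\cL)$ and $0<\epsilon<1$.
\begin{itemize}
\item There are at least $(1-\epsilon)(3g-3)$ disjoint simple closed geodesics on $C$, each of length at most $K\epsilon^{-4}$. At least $(1-\epsilon)g$ of them are homologically independent.
\item There is a geodesic multicurve with at most $\epsilon g$ components and total length at most $\epsilon g$, whose complementary regions of area at most $K\epsilon^{-4}$ make up at least a fraction $1-\epsilon$ of the area of $C$.
\end{itemize}
\end{maintheorem}

By contrast, on a Weil--Petersson random surface the expected number of closed geodesics below any fixed length stays bounded as $g\to\infty$ \cite{MP}.

The exponent $4$ is the real dimension of $X$, and it appears again in the spectrum. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of the hyperbolic Laplacian on $C$.

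\begin{maintheorem}\label{theorem:spectrum}
For $C\in\cM(\cL)$ and $1\le k\le g/2$, there is an inequality $\lambda_k\le K\sqrt{k/g}$. For a smooth plane curve of degree $d$,
\[
\lambda_k\le\frac{8\sqrt k}{d-3}.
\]
\end{maintheorem}

Theorems \ref{theorem:graphs} and \ref{theorem:geodesics} both come from one statement about conformal geometry, Theorem \ref{theorem:partition}. It cuts $C$ into pieces of measure at most $1/N$, for any prescribed probability measure with bounded density, using $O(g^{1/2}N^{1/2})$ closed curves of total length $O(g^{3/4}N^{1/4})$. Both of these orders are optimal, as is the one in Theorem \ref{theorem:spectrum}; see Section \ref{subsection:sharp}.

\para{Scope} Theorem \ref{theorem:graphs} falls short of an exact answer to Question \ref{question:multi} of the kind that \cite{salter} gives for one curve. It concerns minors of the dual graph rather than individual multicurves, and its two bounds differ by logarithmic factors. We also do not assert that the geodesics in Theorem \ref{theorem:geodesics} are vanishing cycles of nodal degenerations.

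\para{Earlier work} The restrictions of this type known to us use a single linear series. A pencil of degree $e$ bounds $\lambda_1\cdot\area$ by $8\pi e$ (Yang--Yau \cite{YY}), and bounds $\lambda_k\cdot\area$ by a multiple of $ek$ (Korevaar \cite{korevaar}; see also Kokarev \cite{kokarev}). It also bounds the treewidth of the dual graph of a degeneration by $e$ \cite{baker,DG}. For a plane curve these estimates produce about $\sqrt g$ small eigenvalues or pieces. Theorems \ref{theorem:geodesics} and \ref{theorem:spectrum} produce a number proportional to $g$.

The dual graphs of smooth tropical plane curves, which are planar, are studied in \cite{BJMS}. For an arbitrary hyperbolic surface, Balacheff--Parlier--Sabourau \cite{BPS} find $(1-\epsilon)g$ homologically independent loops of length $O(\log g)$.

Our proofs use the balancing lemma of Bourguignon--Li--Yau \cite{BLY}; the associated integral operator is studied by Donaldson in \cite{donaldsonnum}. Cutting by sections of geometrically increasing degree follows the polynomial partitioning of Guth--Katz \cite{GK}. In place of their ham sandwich cuts we use random cuts, in the manner of Goemans--Williamson \cite{GW}, and this is what controls lengths. The passage from separators to drawings follows Even--Guha--Schieber \cite{EGS}.

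\para{Outline of the paper} Section \ref{section:series} isolates the one algebraic property of curves on surfaces that we need, namely a supply of linear series of small degree. Section \ref{section:partition} uses it to prove the partition theorem. Theorem \ref{theorem:graphs} is deduced in Section \ref{section:graphs}, and Theorem \ref{theorem:geodesics} in Section \ref{section:geodesics}. Section \ref{section:spectrum} proves Theorem \ref{theorem:spectrum}, using only Section \ref{section:series}, and gives the examples showing sharpness.

From here on, $K$ denotes a positive absolute constant whose value may change from line to line.

\section{Linear series of small degree}\label{section:series}
Throughout, $C$ is a compact Riemann surface of genus $g\ge2$. This section defines the invariant in terms of which all later estimates are stated, and bounds it for curves on surfaces.

\subsection{The breadth of a curve}
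For $n\ge2$, let $d_n$ be the least degree of a line bundle on $C$ with at least $n$ independent sections. After removing base points, $n$ such sections define a map $C\to\CP^{n-1}$ of degree at most $d_n$. This map is {\em nondegenerate}: its image lies in no hyperplane.

\begin{definition}
The {\em breadth} of $C$ is
\[
\beta=\beta(C):=\max_{2\le n\le g}\frac{d_n}{\sqrt n}.
\]
\end{definition}

Clifford's theorem and Riemann--Roch give $d_g\ge2g-2$, so that $\beta\ge\sqrt g$. For $n>g$, Riemann--Roch gives $d_n\le n+g-1\le2n$. Consequently
\begin{equation}\label{equation:dn}
d_n\le20\beta\sqrt n\qquad\text{for }2\le n\le100g.
\end{equation}

\begin{lemma}\label{lemma:toric}
Let $C$ be a smooth section of an ample line bundle $\cL$ on a smooth projective toric surface. Then
\[
\beta^2\le2\cL^2\le26(g-1).
\]
\end{lemma}
\begin{proof}
Write $\cL=\mathcal O(\sum a_\rho D_\rho)$, where the $D_\rho$ are the invariant divisors and $v_\rho$ are the corresponding primitive vectors. The polygon
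\[
\Delta=\{m\in\R^2\mid\pair{m,v_\rho}\ge-a_\rho\text{ for all }\rho\}
\]
has area $\cL^2/2$ and has $g$ interior lattice points. Let $b\ge3$ be its number of boundary lattice points. Pick's formula reads $\cL^2=2g+b-2$, and $b\le2g+7$ by Scott's inequality \cite{scott}. Hence $2g<\cL^2\le4g+5$, which gives the second inequality.

Given $2\le n\le g$, put $\theta=\sqrt{2n/\cL^2}<1$. The polygon $\theta\Delta$ has area $n$. Averaging over translations, some $p+\theta\Delta$ with $p\in\R^2$ contains at least $n$ lattice points. These points index independent sections of
\[
D=\sum\lfloor\theta a_\rho-\pair{p,v_\rho}\rfloor D_\rho .
\]
Without the rounding, this divisor would be numerically equivalent to $\theta\cL$. As $\cL$ is ample, it follows that $D\cdot C\le\theta\cL^2$. In particular $(D-C)\cdot\cL<0$, so no nonzero section of $D$ vanishes on $C$. Therefore $d_n\le\theta\cL^2=\sqrt{2n\cL^2}$.
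\end{proof}

\begin{lemma}\label{lemma:plane}
If $C$ is the normalization of a plane curve of degree $e$, then $\beta^2\le2e^2$.
\end{lemma}
\begin{proof}
Given $2\le n\le g$, put $j=\lceil\sqrt{2n}\,\rceil-1$. Then $j<\sqrt{2g}<e$, so the forms of degree $j$ restrict injectively to $C$. They span a space of dimension $(j+1)(j+2)/2\ge n$. Hence $d_n\le je\le e\sqrt{2n}$.
\end{proof}

If $L$ is very ample and $C\in\abs{L^d}$, a general projection gives a plane model of degree $dL^2$. By adjunction, $g$ is asymptotic to $d^2L^2/2$. Thus in both cases of Convention \ref{convention:setting} there is a constant $\kappa\ge1$ with
\begin{equation}\label{equation:kappa}
\beta(C)^2\le\kappa\,(g-1)\qquad\text{for all }C\in\cM(\cL).
\end{equation}
In the toric case one may take $\kappa=26$, and in the other case $\kappa$ depends only on $(X,L)$.

\begin{remark}
Our upper bounds use nothing about $C$ beyond \eqref{equation:kappa}. By Lemma \ref{lemma:plane}, they also hold for the normalizations of singular plane curves of degree $d$ and genus at least $cd^2$, with constants depending on $c$.
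\end{remark}

\subsection{Balanced maps}
By a {\em measure} on $C$ we will always mean a probability measure with bounded density relative to a smooth area form. Given a map $C\to\CP^{n-1}$, write $z(x)\in\C^n$ for a unit vector representing the image of $x$, and set
\[
t(x,y)=\abs{\pair{z(x),z(y)}}^2 .
\]
The next lemma is due to Bourguignon--Li--Yau \cite{BLY}. We include a proof, since our densities are not smooth.

\begin{lemma}\label{lemma:balanced}
Let $\mu$ be a measure and $C\to\CP^{n-1}$ a nondegenerate holomorphic map. After a linear change of coordinates,
\begin{equation}\label{equation:balanced}
\int_C t(x,y)\,d\mu(y)=\frac1n\qquad\text{for all }x\in C.
\end{equation}
\end{lemma}
\begin{proof}
For a positive Hermitian matrix $Q$ of determinant $1$, put $\Psi(Q)=\int\log\pair{Qz,z}\,d\mu$. If $q$ is the largest eigenvalue of $Q$ and $v$ is a corresponding unit eigenvector, then
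\[
\Psi(Q)\ge\log q+\int\log\abs{\pair{z,v}}^2d\mu .
\]
The function $\abs{\pair{z,v}}$ is the pointwise norm of a nonzero holomorphic section of a fixed line bundle. The last integral is therefore finite and continuous in $v$, hence bounded below on the unit sphere. So $\Psi$ is proper and attains a minimum.

Change coordinates so that the minimum occurs at $Q=\Id$. Differentiating, $\int\pair{Az,z}\,d\mu=0$ for every traceless Hermitian $A$. This says that $\int zz^*\,d\mu=\Id/n$, which implies \eqref{equation:balanced}.
\end{proof}

A map satisfying \eqref{equation:balanced} is called {\em $\mu$-balanced}.

\section{The partition theorem}\label{section:partition}
This section proves the main technical result. Note that the measure and the metric in its statement are unrelated.

\begin{theorem}\label{theorem:partition}
Give $C$ a conformal metric of area $a$. Let $\mu$ be a measure, and let $N$ be a real number with $1\le N\le4g$. Then there are real-analytic simple closed curves $c_1,\dots,c_\nu$, possibly crossing one another, with the following properties:
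\begin{enumerate}
\item every component of $C\setminus\bigcup c_j$ has $\mu$-measure at most $1/N$,
\item $\nu\le K\beta N^{1/2}$,
\item the total length of the $c_j$ is at most $K(\beta a)^{1/2}N^{1/4}$.
\end{enumerate}
\end{theorem}

\subsection{Random cuts}
Fix a nondegenerate map $C\to\CP^{n-1}$ of degree $D$, with $n\ge2$. Let $u,v\in\C^n$ be independent standard Gaussian vectors, and consider the meromorphic function $f=\pair{z,u}/\pair{z,v}$. The {\em random cut} is the set $\{\abs f=1\}$. Its two {\em sides} are $\{\abs f<1\}$ and $\{\abs f>1\}$.

\begin{lemma}\label{lemma:cut}
Almost surely, the random cut is a union of at most $D$ real-analytic simple closed curves. Its expected length is at most $\sqrt{\pi Da}$. Two points $x,y$ lie on the same side with probability at most $(1+t(x,y))/2$.
\end{lemma}
\begin{proof}
Almost surely $f$ is nonconstant, of degree at most $D$. Regard it as a map to the unit sphere in $\R^3$. The law of the pair $(u,v)$ is invariant under $U(2)$. So we may first choose $f$, and then take the cut to be $\{f\cdot w=0\}$ for an independent uniformly distributed unit vector $w\in\R^3$.

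The great circle $w^\perp$ almost surely contains no critical value of $f$. Each component of its preimage then covers it, and the first claim follows.

Let $\abs{df}$ be the factor by which $f$ stretches lengths. For fixed $x$, the number $f(x)\cdot w$ is uniformly distributed in $[-1,1]$. When it is zero, the gradient of $f\cdot w$ at $x$ has norm $\abs{df}$. By the coarea formula and the Cauchy--Schwarz inequality, the expected length for fixed $f$ is
\[
\frac12\int_C\abs{df}\le\frac12\Big(a\int_C\abs{df}^2\Big)^{1/2}\le\frac12\sqrt{4\pi Da}.
\]

For the last claim, choose the unit vectors so that $\rho=\pair{z(x),z(y)}$ is real and nonnegative. Then
\[
\xi=(\pair{z(x),u},\pair{z(x),v})\quad\text{and}\quad\zeta=(\pair{z(y),u},\pair{z(y),v})
\]
are $\rho$-correlated standard Gaussian vectors in $\C^2=\R^4$. The function $\sigma(p,q)=\operatorname{sign}(\abs p-\abs q)$ is even and has mean zero. Its Hermite expansion $\sum\sigma_k$ therefore has no terms of degree $0$ or $1$. By Mehler's formula,
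\[
\E[\sigma(\xi)\sigma(\zeta)]=\sum_{k\ge2}\rho^k\|\sigma_k\|^2\le\rho^2=t(x,y).
\]
The probability in question equals $(1+\E[\sigma(\xi)\sigma(\zeta)])/2$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:partition}}
Call a complementary component {\em large} if its measure exceeds $1/N$. The first step eliminates half of the measure from the large components, and the second step iterates this.

\para{Step 1: Halving} We find curves satisfying (2) and (3) whose large components have total measure at most $1/2$.

Let $m$ be the least integer with $(3/2)^m\ge12N$. For $1\le i\le m$, put $n_i=\lceil(3/2)^i\rceil$, so that $2\le n_i\le18N+1\le100g$. By \eqref{equation:dn} and Lemma \ref{lemma:balanced}, there is a $\mu$-balanced map $C\to\CP^{n_i-1}$ of degree $D_i\le20\beta\sqrt{n_i}$. Take one random cut for each of these maps, independently.

Let $\Phi_i$ be the $(\mu\times\mu)$-measure of the set of pairs that lie on the same side of each of the first $i$ cuts. Lemma \ref{lemma:cut} and \eqref{equation:balanced} give
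\[
\E\,\Phi_i\le\frac12\,\E\,\Phi_{i-1}+\frac1{2n_i}.
\]
Since $\Phi_0=1$, induction shows that $\E\,\Phi_i\le2(2/3)^i$. In particular $\E\,\Phi_m\le1/(6N)$.

The $n_i$ grow geometrically. So the number of curves is at most $\sum D_i\le K\beta N^{1/2}$, and their expected total length is at most
\[
\sum\sqrt{\pi D_ia}\le K(\beta a)^{1/2}N^{1/4}.
\]
By Markov's inequality, with positive probability both $\Phi_m$ and the total length are at most three times their expectations. For such a choice, the complementary components $U$ satisfy
\[
\sum_{U\text{ large}}\mu(U)\le N\sum_U\mu(U)^2\le N\Phi_m\le\frac12 .
\]

\para{Step 2: Iteration} Suppose that after $k$ rounds the union $\Omega$ of the large components is nonempty and has measure $\omega\le2^{-k}$. Then $\omega N>1$. Apply Step 1 to the measure $\mu|_\Omega/\omega$, with $\omega N$ in place of $N$, and add the resulting curves to the collection.

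A large component of the new complement lies in $\Omega$, and has measure greater than $1/(\omega N)$ with respect to $\mu|_\Omega/\omega$. Hence the new large components have total $\mu$-measure at most $\omega/2$. So after finitely many rounds there are none.

This round adds at most $K\beta(2^{-k}N)^{1/2}$ curves, of total length at most $K(\beta a)^{1/2}(2^{-k}N)^{1/4}$. Summing over $k$ gives (2) and (3).\qed

\section{Vanishing multicurves}\label{section:graphs}
In this section we prove Theorem \ref{theorem:graphs}. Section \ref{subsection:separators} shows that $G(\gamma)$ has separators as small as those that Lipton--Tarjan \cite{LT} found in planar graphs. Section \ref{subsection:drawing} converts separators into a drawing, and Section \ref{subsection:construction} proves the converse.

\subsection{Separators}\label{subsection:separators}
A {\em weight} on a graph is a probability measure on its vertex set.

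\begin{proposition}\label{proposition:separator}
Let $H$ be a minor of $G(\gamma)$ for a vanishing multicurve $\gamma$. For every weight on $H$ and every $N\ge1$, there is a set $S$ of at most $K\sqrt{\kappa gN}$ vertices such that every component of $H-S$ has weight at most $1/N$.
\end{proposition}
\begin{proof}
We first treat $H=G(\gamma)$. This graph has at most $2g-2$ vertices, so if $N>4g$ we may remove them all.

Assume $N\le4g$. By \eqref{equation:kappa}, the bound of Theorem \ref{theorem:partition}.3 for the hyperbolic metric is at most some number $\ell_0$ that does not depend on $C\in\cM(\cL)$. By the collar lemma, we can choose $C$ so that the geodesics of $\gamma$ have disjoint collars extending a distance greater than $\ell_0$ on each side. Removing the collars leaves one connected subsurface $C_v$ for each vertex $v$. Choose a measure that gives $C_v$ the weight of $v$, and apply Theorem \ref{theorem:partition}.

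We assign a vertex to each curve $c_j$. If $c_j$ meets some $C_v$, it is too short to reach $\gamma$. It then lies in the component of $C\setminus\gamma$ containing $C_v$, and we assign $v$ to it. Otherwise $c_j$ lies in a single collar, and we assign to it either endpoint of the corresponding edge. Let $S$ be the set of assigned vertices, so that $\abs S\le\nu\le K\sqrt{\kappa gN}$.

If $v\notin S$, then $C_v$ meets no $c_j$. If neither endpoint of an edge is in $S$, then its collar meets no $c_j$. So each component of $G(\gamma)-S$ determines a connected subset of $C\setminus\bigcup c_j$, and has weight at most $1/N$.

Now let $H$ be any minor. Its vertices correspond to disjoint connected subgraphs of $G(\gamma)$. Place the weight of each vertex anywhere in its subgraph, apply the first case, and remove those vertices of $H$ whose subgraphs meet $S$.
\end{proof}

For a nonempty graph $F$, let $s(F)$ be the least integer with the following property: for every weight on $F$, one can remove at most $s(F)$ vertices so that each remaining component has weight at most $1/2$.

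\begin{lemma}\label{lemma:squares}
Let $H$ be as in Proposition \ref{proposition:separator}, and let $F_1,\dots,F_r$ be disjoint nonempty subgraphs of $H$. Then
\[
\sum_i s(F_i)^2\le K\kappa g\log g .
\]
\end{lemma}
\begin{proof}
Order the subgraphs so that $s(F_i)$ is nonincreasing. On each $F_i$, choose a weight for which $s(F_i)$ vertices must be removed. Fix $k\le r$, and apply Proposition \ref{proposition:separator} to the average of the first $k$ of these weights, with $N=2k$. The resulting set contains at least $s(F_i)$ vertices of $F_i$ for each $i\le k$. Hence $k\,s(F_k)\le K\sqrt{\kappa gk}$, that is, $s(F_k)^2\le K\kappa g/k$. Sum over $k\le r\le2g-2$.
\end{proof}

\subsection{From separators to drawings}\label{subsection:drawing}
\begin{proof}[Proof of the first assertion of Theorem \ref{theorem:graphs}]
Since $\abs H\le2g-2$, we need only bound $\cro(H)$.

\para{A recursive decomposition} We build a rooted tree whose nodes are induced subgraphs of $H$. The root is $H$, and the leaves are the single vertices. For a node $F$, let $\partial(F)$ be the number of edges of $H$ with exactly one endpoint in $F$.

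Let $F$ be a node with at least two vertices. If its depth is odd and $\partial(F)>0$, weight each vertex in proportion to the number of edges that leave $F$ there. Otherwise use the uniform weight. Remove at most $s(F)$ vertices so that every remaining component has weight at most $1/2$. These components can be sorted into two subgraphs $F',F''$, each of weight at most $2/3$. The children of $F$ are the removed vertices, together with whichever of $F',F''$ are nonempty.

Sizes shrink by a factor of $2/3$ at every even depth, so the tree has depth at most $K\log g$. Say that an edge is {\em cut at $F$} if it joins different children of $F$. Every edge is cut at exactly one node. As $H$ is subcubic, the number $b(F)$ of edges cut at $F$ is at most $3s(F)$. By Lemma \ref{lemma:squares}, the sum of $b(F)^2$ over the nodes of any one depth is at most
\[
B^2:=K\kappa g\log g .
\]

\para{Edges leaving a node} Let $x_k$ be the $\ell^2$ norm of the numbers $\partial(F)$, where $F$ ranges over the non-leaf nodes of depth $k$. An edge leaving $F'$ or $F''$ is either cut at $F$ or leaves $F$. The numbers $p',p''$ of edges of the second kind satisfy $p'+p''\le\partial(F)$. At odd depth, each is also at most $2\partial(F)/3$, and so $p'^2+p''^2\le5\partial(F)^2/9$. By the triangle inequality,
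\[
x_{k+1}\le x_k+\sqrt2B\quad(k\text{ even}),\qquad x_{k+1}\le\tfrac{\sqrt5}{3}\,x_k+\sqrt2B\quad(k\text{ odd}).
\]
Since $x_0=0$, it follows that $x_k\le KB$ for all $k$.

\para{The drawing} Place the vertices along a line so that each node occupies an interval, and draw the edges as semicircles above the line. Two edges cross at most once.

Suppose that an edge cut at $F_1$ crosses an edge cut at $F_2$. The two nodes are then nested, say $F_2\subseteq F_1$, and the first edge has an endpoint in $F_2$. So the first edge is either cut at $F_2$ or leaves $F_2$. Applying the Cauchy--Schwarz inequality at each depth,
\[
\cro(H)\le\sum_Fb(F)\big(b(F)+\partial(F)\big)\le KB^2\log g\le K\kappa g\log^2g.\qedhere
\]
\end{proof}

\subsection{Realizing a graph}\label{subsection:construction}
The {\em crossbar graph} $\Xi_M$ has vertices $h_{ij}$ and $v_{ij}$ for $1\le i,j\le M$. Its edges join $h_{ij}$ to $h_{i+1,j}$, join $v_{ij}$ to $v_{i,j+1}$, and join $h_{ij}$ to $v_{ij}$. Edges of the last kind are called {\em rungs}.

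\begin{lemma}\label{lemma:crossbar}
If $d\ge2M+4$, then $\Xi_M$ is a minor of $G(\gamma)$ for some multicurve $\gamma$ that vanishes in the family of smooth plane curves of degree $d$.
\end{lemma}
\begin{proof}
For small $\tau>0$, take the vertical lines $x=\tau^i$ and the horizontal lines $y=\tau^j$, for $0\le i,j\le M+1$. Each line has $M+2$ marked points, numbered $0,\dots,M+1$, where it meets the lines of the other kind. As $\tau\to0$, this pointed line converges in $\overline{\cM}_{0,M+2}$ to a chain of $M$ rational curves. For $1\le k\le M$, the $k^{th}$ curve of the chain carries the point numbered $k$.

Add further lines to bring the total to $d$. Then perturb all the lines into general position, by amounts that tend to zero fast enough to leave these limits unchanged. For each $\tau$, the union is a nodal plane curve. It is stable, and it is a limit of smooth plane curves.

Pass to a sequence $\tau\to0$ along which each line, marked with all of its $d-1$ nodes, converges in $\overline{\cM}_{0,d-1}$. The unions converge to a stable curve in the closure of the locus of smooth plane curves. This locus is constructible, so the stable curve is the limit of a one-parameter family of smooth plane curves. Its nodes therefore define a vanishing multicurve $\gamma$.

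In $G(\gamma)$, each of the first $2M+4$ lines has become a tree. Forgetting the extra marked points contracts this tree onto the chain described above. Finally, the intersection of the $i^{th}$ vertical line with the $j^{th}$ horizontal line provides the rung at $(i,j)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{theorem:graphs}]
We use the following theorem of Leiserson \cite{leiserson} and Valiant \cite{valiant}. A planar graph with $m$ vertices, all of valence at most $4$, has a layout in a square grid of side at most $K\sqrt m\log(2m)$. Here a {\em layout} sends vertices to distinct grid points, and sends edges to edge-disjoint grid paths that avoid the other vertices and may cross.

Let $m=\abs H+\cro(H)$. Take an optimal drawing of $H$, place a new vertex at each crossing, and lay out the resulting planar graph. Refine the grid by a bounded factor. We can then reconnect the four paths at each new vertex so as to restore the two original edges, and arrange that distinct paths meet only at endpoints or at transverse crossings. This gives a layout of $H$ of side $M\le K\sqrt m\log(2m)$.

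Route horizontal segments through the vertices $h_{ij}$ and vertical segments through the vertices $v_{ij}$, using a rung at each bend and at each vertex of $H$. This exhibits $H$ as a minor of $\Xi_M$. Now $g=(d-1)(d-2)/2$. So if the constant in the hypothesis is large enough, then $2M+4\le d$, and Lemma \ref{lemma:crossbar} applies.
\end{proof}

\section{Short geodesics}\label{section:geodesics}
In this section $C$ has its hyperbolic metric, of area $a=4\pi(g-1)$. To prove Theorem \ref{theorem:geodesics}, we replace the curves of Theorem \ref{theorem:partition} by disjoint geodesics, and then decompose each piece into pairs of pants.

\subsection{Straightening a partition}
We need two isoperimetric facts. First, a disk in $C$ has area at most the length of its boundary. Second, a homotopy from an essential closed curve to its geodesic representative sweeps out a signed area of absolute value at most the length of the curve. To see the latter, lift to the corresponding annular cover and use Fermi coordinates $(r,s)$ about the geodesic. The area form has the primitive $\sinh r\,ds$, which vanishes on the geodesic and has norm $\abs{\tanh r}<1$. The same primitive shows that an essential annulus has area at most the length of its boundary.

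\begin{lemma}\label{lemma:straighten}
Let $c_1,\dots,c_\nu$ be real-analytic closed curves of total length $\ell>0$, all of whose complementary components have area at most $A$. Then there is a geodesic multicurve $\gamma$ with the following properties:
\begin{enumerate}
\item $\gamma$ has length at most $3\ell$,
\item $\gamma$ has at most $K(\ell+\nu)$ components,
\item the components of $C\setminus\gamma$ having area at most $2A$ and boundary length at most $A$ have total area at least $a-10\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of the $c_j$ is a finite graph. Let $T$ be a regular neighborhood of it. We take $T$ so thin that it lies within distance $1$ of the graph, has area at most $\ell$, and has boundary of length at most $3\ell$. Let $U_i$ be the closures of the components of $C\setminus T$, and let $p_i$ be the length of $\partial U_i$. Thus $\sum p_i\le3\ell$.

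Each inessential component of $\partial U_i$ bounds a disk. If one of these disks contains $U_i$, discard $U_i$. Otherwise, add the disks to $U_i$ to obtain an incompressible subsurface $U_i'$, and discard $U_i$ if $U_i'$ is an annulus. In either case a discarded $U_i$ has area at most $p_i$.

The remaining $U_i'$ are disjoint and have negative Euler characteristic. Let $\gamma$ consist of the geodesics isotopic to their boundary components; this gives (1). The interiors of the $U_i'$ are isotopic to distinct components $Y_i$ of $C\setminus\gamma$. The boundary of $Y_i$ has length at most $p_i$, and the two isoperimetric facts give
\[
\abs{\area(Y_i)-\area(U_i)}\le p_i .
\]
Hence $\sum\area(Y_i)\ge a-\ell-\sum p_i\ge a-4\ell$. If $p_i\le A$, then $\area(Y_i)\le2A$. If $p_i>A$, then $\area(Y_i)\le2p_i$, so these $Y_i$ have total area at most $6\ell$. This proves (3).

For (2), we use the thick-thin decomposition \cite[Chapter 4]{buser}. There is an absolute constant $\epsilon_0>0$ such that an essential simple closed curve of length less than $\epsilon_0$ lies in the component of the thin part containing its geodesic, at distance at least $2$ from the thick part.

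Every component of $\gamma$ is isotopic to a component of $\partial T$, and at most $3\ell/\epsilon_0$ of the latter have length $\epsilon_0$ or more. Consider a component of $\gamma$ isotopic to a shorter one. Some $c_j$ passes through its component of the thin part, at distance at least $1$ from the thick part. Either $c_j$ is contained in that component, or it has length at least $1$ there. The components of the thin part are disjoint, so this happens for at most $\nu+\ell$ components of $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:geodesics}}
We use the following form of Bers's theorem.

\begin{theorem}[Parlier, \cite{parlier}]\label{theorem:parlier}
Let $Y$ be a compact hyperbolic surface with possibly empty geodesic boundary. Then $Y$ has a pants decomposition in which each curve has length at most the larger of $\area(Y)$ and the total length of $\partial Y$.
\end{theorem}

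Let $0<\eta\le1/2$ and put $A=\kappa\eta^{-4}$. At the end we will take $\eta$ to be a small absolute multiple of $\epsilon$. If $a\le A$, both assertions follow from Theorem \ref{theorem:parlier} applied to $C$, with the empty multicurve in the second.

Assume $a>A$. Apply Theorem \ref{theorem:partition} to the normalized area measure, with $N=a/A$. This is permitted, since $A\ge16$ implies $N\le4g$. By \eqref{equation:kappa} we have $\beta^2\le\kappa a$. So the length and number of the resulting curves satisfy
\[
\ell\le Ka(\kappa/A)^{1/4}=K\eta a,\qquad\nu\le Ka(\kappa/A)^{1/2}\le K\eta a .
\]
Let $\gamma$ be the multicurve of Lemma \ref{lemma:straighten}, and call the components in Lemma \ref{lemma:straighten}.3 {\em good}. The length of $\gamma$, its number of components $\abs\gamma$, and the area outside the good components are all at most $K\eta a$. This gives the second assertion.

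Apply Theorem \ref{theorem:parlier} to each good component. We obtain at least $(1-K\eta)(2g-2)$ pairs of pants with disjoint interiors, whose cuffs have length at most $2A$. A geodesic occurs at most twice as a cuff. So there are at least $(1-K\eta)(3g-3)$ distinct cuffs.

Finally, a good component $Y$ with $b$ boundary circles has genus $h(Y)=1+\area(Y)/4\pi-b/2$. There is at least one good component when $\eta$ is small, and summing over them gives
\[
\sum h(Y)\ge1+(1-K\eta)(g-1)-\abs\gamma\ge(1-K\eta)g .
\]
The pants decomposition of $Y$ contains $h(Y)$ curves whose union does not separate $Y$. The union of these curves over all good $Y$ does not separate $C$, so they are homologically independent.\qed

\section{Eigenvalues and sharpness}\label{section:spectrum}
We finish with the spectral estimate, and with the examples promised in the introduction.

\subsection{Proof of Theorem \ref{theorem:spectrum}}
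For $n=2$, the following is the inequality of Yang--Yau \cite{YY}.

\begin{proposition}\label{proposition:trace}
Suppose that $C$ has a nondegenerate map of degree $D$ to $\CP^{n-1}$. Then for any conformal metric of area $a$ and any $k<n$,
\[
\lambda_k\,a\le4\pi D\,\frac n{n-k}.
\]
\end{proposition}
\begin{proof}
Let $\mu$ be the normalized area measure, and make the map $\mu$-balanced. Consider the matrix-valued function $P=zz^*$, with the Hilbert--Schmidt norm. Then $\pair{P(x),P(y)}=t(x,y)$, and in particular $\|P\|=1$. Since the map is holomorphic, the Dirichlet energy of $P$ is proportional to the degree. It equals $4\pi$ for a line, hence $4\pi D$ in general.

Let $\varphi_0,\varphi_1,\dots$ be real eigenfunctions of the Laplacian forming an orthonormal basis of $L^2(\mu)$, and put
\[
b_i=n\,\Big\|\int P\varphi_i\,d\mu\Big\|^2=\iint n\,t(x,y)\,\varphi_i(x)\varphi_i(y)\,d\mu(x)\,d\mu(y).
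\]
By \eqref{equation:balanced}, the symmetric nonnegative kernel $n\,t(x,y)$ has integral $1$ in each variable. It therefore defines an operator of norm at most $1$, and $0\le b_i\le1$. Parseval's identity gives
\[
\sum b_i=n,\qquad\sum\lambda_ib_i=\frac{4\pi Dn}{a}.
\]
Thus $\sum_{i\ge k}b_i\ge n-k$, and so $(n-k)\lambda_k\le4\pi Dn/a$.
\end{proof}

For $1\le k\le g/2$, take $n=2k$ and $D\le\beta\sqrt{2k}$. For the hyperbolic metric, Proposition \ref{proposition:trace} gives
\[
\lambda_k\le\frac{2\beta\sqrt{2k}}{g-1}.
\]
The general bound now follows from \eqref{equation:kappa}. For a smooth plane curve of degree $d$, substitute $\beta\le\sqrt2\,d$ and $g-1=d(d-3)/2$.\qed

\subsection{Sharpness}\label{subsection:sharp}\

\para{Lengths and eigenvalues} Let $B$ be a smooth very ample curve on an abelian surface, and let $C_n$ be its preimage under multiplication by $n$. This is a connected unramified cover of $B$ with group $(\Z/n\Z)^4$. It has genus $n^4(g(B)-1)+1$, and it has degree $n^2B^2$ in the embedding defined by $B$. By Lemma \ref{lemma:plane}, the $C_n$ satisfy \eqref{equation:kappa} with $\kappa$ independent of $n$.

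The hyperbolic surfaces $C_n$ have uniformly bounded geometry, and are uniformly quasi-isometric to the standard Cayley graphs of $(\Z/n\Z)^4$. Isoperimetric inequalities and eigenvalues pass between the two up to constants \cite{kanai,mantuano}. So there is $c>0$, independent of $n$, for which the following hold.
\begin{itemize}
\item Cutting $C_n$ into regions of area at most $A$, where $1\le A\le a/2$, requires total length at least $c\,aA^{-1/4}$.
\item $\lambda_k(C_n)\ge c\sqrt k/n^2$ for $1\le k<n^4$.
\end{itemize}
These match Theorem \ref{theorem:partition}.3, with $N=a/A$, and the bound of Theorem \ref{theorem:spectrum}.

\para{The number of curves} Contracting the rungs of $\Xi_M$ gives the $M\times M$ grid. For the uniform weight and $2\le N\le M^2/2$, one must remove at least a constant multiple of $M\sqrt N$ vertices from the grid to leave components of weight at most $1/N$. By Lemma \ref{lemma:crossbar}, the bound of Proposition \ref{proposition:separator} is therefore attained by plane curves, up to a constant. The proof of that proposition removes at most $\nu$ vertices, so the same is true of Theorem \ref{theorem:partition}.2.

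\end{document}
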